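\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\nN}{\overline{N}}
\newcommand{\nd}{\overline{d}}

\title[A Short Proof of the Abu-Khzam--Langston Conjecture for $\alpha(G)=2$]{A Short Proof of the Abu-Khzam--Langston Conjecture for Graphs with $\alpha(G)=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Abu-Khzam--Langston conjecture, $K_{\chi(G)}$ is weakly immersed in every graph $G$. Dahlke recently proved this for graphs of independence number two. We give a short proof of Dahlke's theorem from two textbook results: Vizing's edge-colouring theorem and Gallai's lemma on factor-critical graphs. The special edge decompositions behind the earlier proofs are not needed.
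\end{abstract}

\maketitle

\section{Introduction}

A \emph{(weak) immersion} of $K_t$ in a graph $G$ is a set of $t$ vertices, called \emph{corners}, together with pairwise edge-disjoint paths, one joining each two corners. It is \emph{strong} if no path has a corner in its interior. Immersions in this paper are weak unless we say otherwise.

Lescure and Meyniel~\cite{LM} conjectured that $K_{\chi(G)}$ is strongly immersed in every graph $G$, in analogy with Hadwiger's conjecture on minors. Our subject is the weak form of their statement.

\begin{conjecture}[Abu-Khzam, Langston \cite{AKL}]\label{conj:AKL}
For every graph $G$, there is an immersion of $K_{\chi(G)}$ in $G$.
\end{conjecture}

The conjecture holds when $\chi(G)\le 7$~\cite{LM,DKMO}. Vergara~\cite{Vergara} began its study for graphs of independence number two. She showed that for this class it amounts to finding an immersion of $K_{\lceil n/2\rceil}$ in every $n$-vertex graph, and she found one of $K_{\lceil n/3\rceil}$. Gauthier, Le, and Wollan~\cite{GLW} raised the order to $2\lfloor n/5\rfloor$. Further progress concerned forbidden induced subgraphs~\cite{Quiroz}, immersions of bicliques~\cite{Biclique,ChenDeng}, and graphs of bounded maximum degree~\cite{Degree}. In 2026, Dahlke settled the problem for the whole class.

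\begin{theorem}[Dahlke \cite{Dahlke}]\label{thm:main}
If $\alpha(G)\le 2$, then there is an immersion of $K_{\chi(G)}$ in $G$.
\end{theorem}

Dahlke's argument depends on a refinement of edge-colouring in which colour classes may contain odd cycles. It is developed from Lov\'asz's $f$-factor theorem. Deng and Wu~\cite{DengWu} then proved the theorem for strong immersions. Their longer argument uses Tan's stable partitions, edge orders of Borodin, Kostochka, and Woodall, and the Gallai--Edmonds decomposition.

We give a short proof of Theorem~\ref{thm:main}. Both earlier proofs arrive at an auxiliary graph whose edges record clashes between paths. They must decompose it with a number of colours that may equal its maximum degree, which is one too few for Vizing's theorem. Our observation is that the missing unit can always be gained. It is available whenever certain pairs of vertices have a common neighbour. If one of these pairs has none, then setting that pair aside gives a common neighbour to every other pair that needs one. An arbitrary proper edge-colouring then resolves all clashes at once.

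We use no result from \cite{Dahlke} or \cite{DengWu}, but we keep their framework. The shape of the induction, the sets $L_i$ and $M_i$, the bridges, the auxiliary graph, and the local reroutings below are due to Dahlke. Our set-up and our count of bridges follow the streamlined form given by Deng and Wu~\cite[Theorem~3.1 and Lemma~3.2]{DengWu}, who also take a clique of non-neighbours as a corner set in an extremal case~\cite[Lemma~3.4]{DengWu}. The reduction to critical graphs with connected complement goes back to Vergara~\cite{Vergara}. Fox, Pach, and Suk~\cite{FPS} earlier combined a theorem of Gallai with the edge-colouring of an auxiliary multigraph to construct weak immersions.

\medskip
\noindent\textbf{Notation.} Graphs are finite and simple, and $\overline G$ is the complement of $G$. For a vertex $x$ of $G$, let $\nN(x)$ be the set of its \emph{non-neighbours}, that is, its neighbours in $\overline G$. Put $\nd(x)=|\nN(x)|$ and $\nd(x,X)=|\nN(x)\cap X|$ for $X\subseteq V(G)$. The hypothesis $\alpha(G)\le 2$ says precisely that
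\begin{equation}\label{eq:clique}
\nN(x)\text{ is a clique of $G$ for every }x\in V(G).
\end{equation}

\section{Linking corners by Vizing's theorem}

This section shows how to attach a set $C$ of new corners to a set $K$ of old ones. The old corners will also serve as the colours in the following theorem.

\begin{theorem}[Vizing \cite{Vizing}]\label{thm:vizing}
Every simple graph $J$ has a proper edge-colouring with at most $\Delta(J)+1$ colours.
\end{theorem}

\begin{lemma}\label{lem:link}
Let $G$ be a graph with $\alpha(G)\le 2$. Let $P=\{p_1,\dots,p_m\}$, $C=\{c_1,\dots,c_m\}$, $K$, and $Z$ be disjoint vertex sets such that $P$ is a clique and $p_ic_i\notin E(G)$ for all $i$. Put $X=K\cup Z$. Suppose that, whenever $c_i$ has a non-neighbour in $K$,
\begin{enumerate}
\item[(a)] $\nd(c_i)+\nd(p_i,X)\le m+|Z|$, and
\item[(b)] $p_i$ and $c_i$ have a common neighbour in $X$.
\end{enumerate}
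Then $G[P\cup C\cup X]$ contains pairwise edge-disjoint paths, one for each pair of vertices of $C\cup K$ not both in $K$, that use no edge of $G[X]$.
\end{lemma}

\begin{proof}
Join each adjacent pair by its edge. Join each non-adjacent pair $c_i,c_j$ by the path $c_ip_jp_ic_j$, which exists by \eqref{eq:clique}. These paths are edge-disjoint. Put
\[
L_i=\nN(c_i)\cap K,\qquad M_i=\nN(p_i)\cap K,\qquad I=\{i: L_i\ne\emptyset\},
\]
and note that $L_i\cap M_i=\emptyset$ by \eqref{eq:clique}. It remains to join $c_i$ to each vertex of $L_i$, so we may assume $I\neq\emptyset$.

\medskip
\noindent\textit{Bridges.}
For $i\in I$, call a vertex $w\in P\cup Z$ a \emph{bridge for $i$} if
\begin{itemize}
\item $w\in Z$ and $w$ is adjacent to both $p_i$ and $c_i$, or
\item $w=p_j$ and $c_i$ is adjacent to both $p_j$ and $c_j$ (so $j\ne i$).
\end{itemize}
In either case $p_iwc_i$ is a path whose edges are still unused; in the second case this is because $c_i$ and $c_j$ were joined directly.

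A vertex of $P\cup Z$ can fail to be a bridge for $i$ only because of a non-neighbour of $c_i$ outside $K$ or a non-neighbour of $p_i$ in $Z$. Each such non-neighbour rules out at most one vertex. By (a), the number of bridges for $i$ is therefore at least
\[
m+|Z|-\bigl(\nd(c_i)-|L_i|\bigr)-\bigl(\nd(p_i,X)-|M_i|\bigr)\;\ge\;|L_i|+|M_i|.
\]
Choose a set $S_i$ of exactly $|L_i|+|M_i|$ bridges for $i$, including one from $Z$ if there is one. Then $|S_i|\le|K|$, and moreover
\begin{equation}\label{eq:gain}
|S_i\cap P|<|K|.
\end{equation}
Indeed, if the common neighbour in (b) lies in $K$, then it is outside $L_i\cup M_i$ and so $|S_i|<|K|$. If it lies in $Z$, then $S_i$ meets $Z$.

\medskip
\noindent\textit{Assigning paths.}
Let $J$ be the graph on $I$ in which $ij$ is an edge if $p_j\in S_i$ and $p_i\in S_j$. By \eqref{eq:gain} we have $\Delta(J)<|K|$, so Theorem~\ref{thm:vizing} gives a proper edge-colouring $f\colon E(J)\to K$. Since the edges at $i$ have distinct colours, we can choose a bijection $g_i\colon L_i\cup M_i\to S_i$ such that
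\begin{equation}\label{eq:assign}
g_i(f(ij))=p_j\quad\text{whenever }ij\in E(J)\text{ and }f(ij)\in L_i\cup M_i.
\end{equation}
For $y\in L_i$, join $y$ to $c_i$ by the path
\[
Q_{i,y}=y\;p_i\;g_i(y)\;c_i .
\]
Its first edge exists as $y\notin M_i$, and none of its edges was used at the start of the proof. Its first edge determines the pair $(i,y)$. So does its last edge, and so does its middle edge if $g_i(y)\in Z$. Hence the only possible overlap is an edge $p_ip_j$ lying on exactly two paths,
\[
Q_{i,y}=y\,p_i\,p_j\,c_i\qquad\text{and}\qquad Q_{j,y'}=y'\,p_j\,p_i\,c_j .
\]
We call this a \emph{clash}. Note that $ij$ is then an edge of $J$.

\medskip
\noindent\textit{Resolving the clashes.}
Consider a clash as above and put $x=f(ij)$. By \eqref{eq:assign} and the injectivity of $g_i$, either $x=y$ or $x\notin L_i\cup M_i$. In both cases $xp_i$ is an edge of $G$. In the first case it lies on $Q_{i,y}$ only, and in the second it lies on none of our paths. The same holds for $xp_j$, with $j,y'$ in place of $i,y$. Replace the two paths as follows:
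\[
\begin{array}{l|l|l}
 & \text{path from $y$ to $c_i$} & \text{path from $y'$ to $c_j$}\\ \hline
x=y,\ x=y' & y\,p_j\,c_i & y'\,p_i\,c_j\\
x=y,\ x\ne y' & y\,p_j\,c_i & y'\,p_j\,p_i\,c_j\\
x\ne y,\ x=y' & y\,p_i\,p_j\,c_i & y'\,p_i\,c_j\\
x\ne y,\ x\ne y' & y\,p_i\,x\,p_j\,c_i & y'\,p_j\,p_i\,c_j
\end{array}
\]
In each row the two new paths are edge-disjoint. They use only edges of the two old paths and the edges $xp_i$ and $xp_j$, which lie on no other old path. Each path takes part in at most one clash, as it has only one middle edge. Since $f$ is proper, no other clash calls for $xp_i$ or $xp_j$. We can therefore resolve all clashes simultaneously, which leaves pairwise edge-disjoint paths. Every edge used has an end in $P\cup C$, so none lies in $G[X]$.
\end{proof}

\begin{remark}
The last row of the table routes a path through the corner $x$. This is why our proof gives a weak immersion and does not recover the strong version of Deng and Wu.
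\end{remark}

\section{Critical graphs and proof of the main theorem}

Our second tool is Gallai's lemma (see also \cite[Theorem~3.1.13]{LP}).

\begin{lemma}[Gallai \cite{Gallai}]\label{lem:gallai}
Let $H$ be a connected graph in which each vertex is missed by some maximum matching. Then $H-v$ has a perfect matching for every $v\in V(H)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|V(G)|$, the graph with no vertices being trivial. Put $k=\chi(G)$.

\medskip
\noindent\textit{Easy cases.}
If $\chi(G-u)=k$ for some vertex $u$, apply induction to $G-u$. If $\overline G$ is disconnected, then $G$ consists of two smaller graphs $G_1,G_2$ and all edges between them, and $k=\chi(G_1)+\chi(G_2)$. These edges combine the immersions in $G_1$ and $G_2$ given by induction into an immersion of $K_k$. So assume that $\overline G$ is connected and that every vertex forms a colour class by itself in some $k$-colouring of $G$.

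\medskip
\noindent\textit{Setup.}
Choose a vertex $v$ for which $d=\nd(v)$ is maximum. As $\alpha(G)\le2$, the $k$-colourings of $G$ correspond to the maximum matchings of $\overline G$, with the singleton classes as the missed vertices. Lemma~\ref{lem:gallai} thus applies to $\overline G$ and gives a $k$-colouring consisting of $\{v\}$ and $k-1$ classes of size two.

By \eqref{eq:clique}, the non-neighbours $p_1,\dots,p_d$ of $v$ form a clique, so they lie in distinct classes $\{p_i,c_i\}$. Let $Y$ be the union of the other $s=k-1-d$ classes of size two. A clique meets each class at most once, so \eqref{eq:clique} also gives
\begin{equation}\label{eq:half}
\nd(p_i,Y)\le s\qquad\text{for all }i.
\end{equation}

We shall find $m\le d$ and a partition of $X=V(G)\setminus\{v,p_1,c_1,\dots,p_m,c_m\}$ into two sets $K$ and $Z$, each of size $k-1-m$, such that
\begin{enumerate}
\item[(i)] $K$ is the corner set of a clique immersion in $G[X]$, and $v$ is adjacent to all of $K$;
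\item[(ii)] if $i\le m$ and $c_i$ has a non-neighbour in $K$, then $\nd(p_i,X)\le s$, and $p_i$ and $c_i$ have a common neighbour in $X$.
\end{enumerate}
This suffices. For $i$ as in (ii), the choice of $v$ gives
\[
\nd(c_i)+\nd(p_i,X)\le d+s=k-1=m+|Z|,
\]
so Lemma~\ref{lem:link} applies with $P=\{p_1,\dots,p_m\}$ and $C=\{c_1,\dots,c_m\}$. Its paths, the immersion in $G[X]$, and the edges from $v$ to $C\cup K$ are pairwise edge-disjoint. Together they form a clique immersion with corner set $\{v\}\cup C\cup K$, which has size $k$.

\medskip
\noindent\textit{Case 1: for every $i\le d$, the vertices $p_i$ and $c_i$ have a common neighbour in $Y$.}
Take $m=d$, so that $X=Y$. Since $\chi(G[Y])\ge|Y|/2=s$, induction gives an immersion of $K_s$ in $G[Y]$. Let $K$ be its corner set and $Z=Y\setminus K$. Then (i) holds, and (ii) follows from \eqref{eq:half}.

\medskip
\noindent\textit{Case 2: some pair, say $p_d,c_d$, has no common neighbour in $Y$.}
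Take $m=d-1$, so that $X=Y\cup\{p_d,c_d\}$, and put
\[
K=\nN(p_d)\cap X,\qquad Z=\nN(c_d)\cap X .
\]
These two cliques cover $X$, which is the union of $s+1$ colour classes of size two. Hence they partition $X$, and $|K|=|Z|=s+1=k-1-m$. Now (i) holds because $K$ is a clique that avoids $p_d$, the only non-neighbour of $v$ in $X$.

For (ii), let $i\le m$ and let $y\in K$ be a non-neighbour of $c_i$. Both $c_i$ and $p_d$ lie in the clique $\nN(y)$, so $p_d$ is a common neighbour of $p_i$ and $c_i$. If $p_i$ is adjacent to $c_d$, then $\nd(p_i,X)=\nd(p_i,Y)\le s$ by \eqref{eq:half}. Otherwise $p_i$ lies in the clique $\nN(c_d)$ and so is adjacent to all of $Z$. It is also adjacent to $y$, since both lie in $\nN(c_i)$. Thus $\nd(p_i,X)\le|K|-1=s$, which proves (ii) and the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL}
F.~N. Abu-Khzam and M.~A. Langston, Graph coloring and the immersion order, in \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697, Springer, 2003, 394--403.

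\bibitem{Degree}
F.~Botler, C.~G. Fernandes, C.~N. Lintzmayer, R.~A. Lopes, S.~Mishra, B.~L. Netto, and M.~Sambinelli, Immersions of large cliques in graphs with independence number 2 and bounded maximum degree, arXiv:2506.09768, 2025.

\bibitem{Biclique}
F.~Botler, A.~Jim\'enez, C.~N. Lintzmayer, A.~Pastine, D.~A. Quiroz, and M.~Sambinelli, Biclique immersions in graphs with independence number 2, \emph{European J. Combin.} 122 (2024), 104042.

\bibitem{ChenDeng}
R.~Chen and Z.~Deng, A simple proof of the existence of complete bipartite graph immersion in graphs with independence number two, arXiv:2412.04522, 2024.

\bibitem{Dahlke}
J.~C. Dahlke, The Abu-Khzam--Langston conjecture for graphs with $\alpha(G)=2$, arXiv:2605.28159, 2026.

\bibitem{DengWu}
Z.~Deng and C.~Wu, Strong complete immersions in graphs with independence number two, arXiv:2611.00956, 2026.

\bibitem{DKMO}
M.~DeVos, K.~Kawarabayashi, B.~Mohar, and H.~Okamura, Immersing small complete graphs, \emph{Ars Math. Contemp.} 3 (2010), 139--146.

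\bibitem{FPS}
J.~Fox, J.~Pach, and A.~Suk, Immersions and Albertson's conjecture, arXiv:2510.05893, 2025.

\bibitem{Gallai}
T.~Gallai, Neuer Beweis eines Tutte'schen Satzes, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 135--139.

\bibitem{GLW}
G.~Gauthier, T.-N. Le, and P.~Wollan, Forcing clique immersions through chromatic number, \emph{European J. Combin.} 81 (2019), 98--118.

\bibitem{LM}
F.~Lescure and H.~Meyniel, On a problem upon configurations contained in graphs with given chromatic number, \emph{Ann. Discrete Math.} 41 (1989), 325--331.

\bibitem{LP}
L.~Lov\'asz and M.~D. Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{Quiroz}
D.~A. Quiroz, Clique immersions in graphs of independence number two with certain forbidden subgraphs, \emph{Discrete Math.} 344 (2021), 112365.

\bibitem{Vergara}
S.~Vergara, Complete graph immersions in dense graphs, \emph{Discrete Math.} 340 (2017), 1019--1027.

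\bibitem{Vizing}
V.~G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

\end{thebibliography}

\end{document}
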